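\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\nuR}{\nu^{\RR}}
\newcommand{\nuC}{\nu^{\CC}}
\newcommand{\nuF}{\nu^{\FF}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On the real and the magnetic Colin de Verdi\`ere invariants of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colin de Verdi\`ere attached to a graph $G$ two minor-monotone invariants $\nuR(G)$ and $\nuC(G)$. They are the largest stable multiplicities of the ground state of a real and of a magnetic Schr\"odinger operator on $G$. We show that neither of the inequalities $\nuR\leq\nuC$ and $\nuC\leq\nuR$ holds in general, although every real operator is a magnetic one. Among graphs with $n$ vertices and maximum degree $\Delta\geq 3$, the largest value of $\nuR$ is asymptotic to $\sqrt{\Delta n}$, while the largest value of $\nuC$ is asymptotic to $\sqrt{(\Delta-1)n}$. On the other hand, $\nuC\geq\lfloor\nuR/2\rfloor$ for all graphs. We also show that the Colin de Verdi\`ere number $\mu$ can exceed both invariants by an arbitrarily large amount.
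\end{abstract}

\maketitle

\section{Introduction}

The invariants $\nuR$ and $\nuC$ go back to Colin de Verdi\`ere \cite{CdV98}, who defined them in 1998 as semidefinite companions of his invariant $\mu$ from \cite{CdV90}. Let $G$ be a finite simple graph with vertex set $V$, and let $\FF$ be $\RR$ or $\CC$. We write $L^{\FF}_G$ for the real vector space of Hermitian $(V\times V)$-matrices $A$ over $\FF$ with $A_{ij}=0$ whenever $i$ and $j$ are distinct and non-adjacent. We say that $A\in L_G^{\FF}$ has \emph{pattern} $G$ if $A_{ij}\neq0$ for every edge $\{i,j\}$. For an $\FF$-vector space $K$, let $\MH(K)$ be the space of Hermitian forms on $K$. A matrix $A$ with pattern $G$ has the \emph{Strong Arnold Property} (SAP) over $\FF$ if the restriction map
\begin{equation}\label{restriction}
L^{\FF}_G\longrightarrow \MH(\ker A)
\end{equation}
is surjective. By duality, this means that $X=0$ is the only Hermitian matrix over $\FF$ which satisfies $AX=0$ and vanishes on the diagonal and on the edges of $G$. The invariant $\nuF(G)$ is the largest nullity of a positive semidefinite matrix over $\FF$ with pattern $G$ and the SAP. For $\FF=\CC$ the arguments of the entries play the role of a magnetic field.

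It is shown in \cite{CdV98} that $\nuF(H)\leq\nuF(G)$ whenever $H$ is a minor of $G$. Both invariants are bounded in terms of the tree-width, and both are unbounded on planar graphs, where $\mu\leq 3$. Graphs with small values were characterized by Kotlov \cite{Ko} and by van der Holst \cite{vdH}. Recently Hall \cite{Ha} proved that $\nuR(G)$ is at least the minimum degree of $G$.

In this paper we settle the comparison problem for these invariants: are $\nuR$ and $\nuC$ equal, and if not, does one of them always dominate the other? If the SAP is dropped, then the real maximum nullity is trivially at most the complex one, and Barioli et al.\ \cite{BBF} found a graph for which it is smaller. This suggests the inequality $\nuR\leq\nuC$. We are not aware of an earlier proof or counterexample.

Section~\ref{prelim} collects the facts on the SAP that we need. Two small graphs, treated in Sections~\ref{deltawye} and~\ref{maclane}, then answer the question.

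\begin{Theorem}\label{incomparable}
The invariants $\nuR$ and $\nuC$ are incomparable. More precisely:
\begin{itemize}
\item[(a)] there is a graph $G$ on $13$ vertices with $\nuR(G)=7$ and $\nuC(G)\leq 6$;
\item[(b)] there is a graph $G$ on $16$ vertices with $\nuR(G)\leq12$ and $\nuC(G)\geq13$.
\end{itemize}
\end{Theorem}

Our main result, proved in Section~\ref{degree}, shows that the two invariants differ even asymptotically. Let $\nuF(n,\Delta)$ be the largest value of $\nuF(G)$ over all graphs $G$ with $n$ vertices and maximum degree at most $\Delta$.

\begin{Theorem}\label{main}
For fixed $\Delta\geq3$ and $n\to\infty$,
\[
\nuR(n,\Delta)=\sqrt{\Delta n}+O(n^{1/4})
\qquad\text{and}\qquad
\nuC(n,\Delta)=\sqrt{(\Delta-1)n}+O(n^{1/4}).
\]
\end{Theorem}

The real upper bound follows from the edge bound of Hall, Hogben, Martin and Shader \cite{HHMS}, which extends a result of Pendavingh \cite{Pe} on $\mu$. The complex upper bound comes from adapting their dimension count. The main work lies in the two lower bounds.

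The loss in passing from $\RR$ to $\CC$ is limited.

\begin{Theorem}\label{half}
Every graph $G$ satisfies $\nuC(G)\geq\lfloor\nuR(G)/2\rfloor$.
\end{Theorem}

Together with the case $\Delta=3$ of Theorem~\ref{main} this gives the following.

\begin{Corollary}\label{ratio}
One has
\[
\sqrt{3/2}\ \leq\ \limsup_{\nuR(G)\to\infty}\ \frac{\nuR(G)}{\nuC(G)}\ \leq\ 2 .
\]
\end{Corollary}

We do not determine this constant.

\begin{Question}
Is the lower bound in Corollary~\ref{ratio} the true value?
\end{Question}

Planar graphs show that $\nuR$ and $\nuC$ can be much larger than $\mu$. In the other direction, $\mu$ is at most the tree-width plus one \cite{GB}, and one may ask whether $\mu\leq\nuF+C$ for some constant $C$. In Section~\ref{deltawye} we show that this fails over both fields.

\begin{Theorem}\label{mu}
For every sufficiently large $k$ there is a graph $G$ with $\mu(G)=k-1$ and
\[
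\max\{\nuR(G),\nuC(G)\}\leq \mu(G)-\Big\lfloor\Big(\frac{k}{200\ln k}\Big)^{1/3}\Big\rfloor .
\]
\end{Theorem}

Finally, we point out that Theorem~\ref{main} cannot be obtained from complete minors and the value $\nuF(K_h)=h-1$.

\begin{Remark}
If a connected graph with $n$ vertices and $m$ edges has a $K_h$-minor, then comparing cycle ranks gives $\binom h2-h\leq m-n$. For maximum degree at most $\Delta$ this yields $h\leq\sqrt{(\Delta-2)n}+3$. So in a subcubic graph complete minors account for at most about $\sqrt n$, whereas $\nuC$ reaches about $\sqrt{2n}$ and $\nuR$ reaches about $\sqrt{3n}$.
\end{Remark}

\section{The Strong Arnold Property over $\RR$ and over $\CC$}\label{prelim}

In this section we record three standard facts, derive the upper bounds used throughout the paper, and prove Theorem~\ref{half}. We identify a Hermitian matrix $A$ with the form $x\mapsto x^*Ax$.

The first fact is the geometric meaning of \eqref{restriction}; see \cite{CdV98}. The Hermitian matrices of a given size and nullity form a smooth real manifold. Its tangent space at $S$ consists of the forms that vanish on $\ker S$. If $S$ is positive semidefinite, then so are all nearby points of this manifold.

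\begin{Lemma}\label{supports}
Let $A$ have pattern $G$ and the SAP. Then there are no two non-zero vectors $f,g\in\ker A$ whose supports are disjoint and joined by no edge.
\end{Lemma}

\begin{proof}
Such vectors are linearly independent, so some Hermitian form on $\ker A$ does not vanish on the pair $(f,g)$. But $g^*Bf=0$ for all $B\in L^{\FF}_G$.
\end{proof}

In particular, $\nuF(G)$ is the maximum of $\nuF$ over the connected components of $G$.

Let $V=T\cup W$ be a partition. If the principal submatrix $A_{WW}$ is invertible, we write
\[
\sigma(A)=A_{TT}-A_{TW}A_{WW}^{-1}A_{WT}
\]
for the Schur complement.

\begin{Lemma}\label{schur}
Let $A$ have pattern $G$, and let $A_{WW}$ be positive definite. Then $A$ and $\sigma(A)$ have the same nullity, and one is positive semidefinite if and only if the other is. Moreover, $A$ has the SAP if and only if the space $d\sigma_A(L_G^{\FF})$ restricts onto $\MH(\ker\sigma(A))$.
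\end{Lemma}

\begin{proof}
Define $P\colon\FF^T\to\FF^V$ by $Py=(y,-A_{WW}^{-1}A_{WT}y)$. The matrix $A$ is congruent to $\sigma(A)\oplus A_{WW}$, and $P$ maps $\ker\sigma(A)$ isomorphically onto $\ker A$. Differentiation gives $d\sigma_A(B)=P^*BP$, and the last assertion follows.
\end{proof}

The next proof is the dimension count of \cite{Pe,HHMS}. The point for us is that over $\CC$ the rescaling group is twice as large, while the diagonal of a Hermitian matrix remains real.

\begin{Proposition}\label{count}
Let $G$ be a connected graph with $n\geq2$ vertices and $m$ edges. Then
\[
\nuR(G)\big(\nuR(G)+1\big)\leq 2m
\qquad\text{and}\qquad
\nuC(G)^2\leq 2m-n+1 .
\]
\end{Proposition}

\begin{proof}
Let $A$ be positive semidefinite with pattern $G$, nullity $k$ and the SAP. Every row of $A$ is non-zero, so all $A_{ii}$ are positive. For each diagonal matrix $D$ over $\FF$, with entries $d_i$, the matrix $D^*A+AD$ lies in the kernel of \eqref{restriction}.

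Suppose that $D^*A+AD=0$. The diagonal entries give $\re d_i=0$ for all $i$. The entries on the edges then give $d_i=d_j$ for adjacent $i$ and $j$. Hence $D$ is a purely imaginary multiple of the identity. So the kernel of \eqref{restriction} has real dimension at least $n$ for $\FF=\RR$, and at least $2n-1$ for $\FF=\CC$.

Now $\dim L_G^{\RR}=n+m$ and $\dim L_G^{\CC}=n+2m$. The target of \eqref{restriction} has dimension $\binom{k+1}2$ and $k^2$, respectively. Surjectivity gives the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $A$ be a real positive semidefinite matrix with pattern $G$ and the SAP over $\RR$, whose kernel $K$ has dimension $k=\nuR(G)$. For $i\in V$ let $x_i\in K^*$ be the $i$-th coordinate. Choose a maximal family of edges $\{i_1,j_1\},\ldots,\{i_s,j_s\}$ for which the $2s$ functionals $x_{i_1},x_{j_1},\ldots,x_{i_s},x_{j_s}$ are linearly independent. Let $K_0\subseteq K$ be their common kernel.

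\smallskip
\noindent{\sf Claim:} $\dim K_0\leq1$, and hence $s=\lfloor k/2\rfloor$.
\smallskip

Let $U$ be the set of vertices $i$ with $x_i|_{K_0}\neq0$. By maximality, $x_i|_{K_0}$ and $x_j|_{K_0}$ are linearly dependent for each edge $\{i,j\}$. So on each connected component $C$ of $G[U]$ these functionals are all proportional.

Choose $f\in K_0$ which does not vanish identically on $C$, and let $f_C$ agree with $f$ on $C$ and be zero elsewhere. The vector $f$ vanishes at all neighbours of $C$ outside $C$. Thus $(Af_C)_i=(Af)_i=0$ for $i\in C$, and so $f_C^TAf_C=0$. Since $A$ is positive semidefinite, $f_C\in K$. By Lemma~\ref{supports} the graph $G[U]$ has at most one component. The functionals $x_i|_{K_0}$ span $K_0^*$, so the claim follows.

\smallskip
If $K_0\neq0$, choose $i_0\in U$. Consider the positive semidefinite form
\[
B(z)=\sum_{h=1}^s\big|z_{i_h}+\sqrt{-1}\,z_{j_h}\big|^2+|z_{i_0}|^2
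\]
on $\CC^V$, where the last term is omitted if $K_0=0$. It belongs to $L_G^{\CC}$. For small $\epsilon>0$ the matrix $A+\epsilon B$ is positive semidefinite with pattern $G$. Its kernel $K'=(K\otimes\CC)\cap\ker B$ has dimension $s$ and satisfies $K'\cap\overline{K'}=0$. Hence the real-linear map $K'\to K$, $z\mapsto\re z$, is injective.

Let $H\in\MH(K')$. By injectivity there is a real quadratic form $\phi$ on $K$ with $\phi(\re z)=H(z)/2$ for all $z\in K'$. By the SAP of $A$, the form $\phi$ is the restriction of some $Q\in L_G^{\RR}$. For $z\in K'$ we get
\[
z^*Qz=\phi(\re z)+\phi\big(\re(-\sqrt{-1}\,z)\big)=H(z).
\]
Thus $A+\epsilon B$ has the SAP over $\CC$, and $\nuC(G)\geq s$.
\end{proof}

\section{The invariants of graphs of bounded degree}\label{degree}

This section is devoted to Theorem~\ref{main}. We start from a dense matrix of low rank and stretch its vertices into paths with very large edge weights. Such limits also underlie the proof of minor-monotonicity in \cite{CdV98}. Here we use the first-order term of the limit: each path edge contributes one further real direction to the image of \eqref{restriction}. One such direction replaces a missing edge over $\RR$, but two are needed over $\CC$.

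Fix $\Delta\geq3$ and $\FF$. Put $r=\Delta-2$ and $f=\dim_{\RR}\FF$. Let $\Theta=\{1\}$ if $\FF=\RR$ and $\Theta=\{1,\sqrt{-1}\}$ if $\FF=\CC$. For a positive integer $u$ set
\[
s=rfu\qquad\text{and}\qquad t=2s+4u+1 .
\]
We write $[t]=\{1,\ldots,t\}$. A pair $(c,b)\in\ZZ_t^2$ is \emph{near} if $c-b\in\{\pm1,\ldots,\pm s\}$. A pair $(a,b)$ is \emph{far} if $a-b\in\{s+1,\ldots,s+2u\}$. Two distinct elements of $\ZZ_t$ which are not near form a far pair in exactly one order. Fix a bijection
\[
\{\pm1,\ldots,\pm s\}\longrightarrow\{s+1,\ldots,s+2u\}\times[r]\times\Theta .
\]
For a near pair $(c,b)$, write the image of $c-b$ as $(a-b,o,\theta)$, and call $(a,o,\theta)$ the \emph{label} of $(c,b)$. For each far pair $(a,b)$, each $o\in[r]$ and each $\theta\in\Theta$ there is exactly one near pair $(c,b)$ with label $(a,o,\theta)$.

We define a weighted graph $\Gamma$. The elements of $T=\ZZ_t\times[t]$ are vertices of $\Gamma$, called \emph{terminals}. The other vertices and the edges are as follows.

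\begin{itemize}
\item[(i)] \emph{Class edges.} Any two terminals $(c,i)$ and $(c,j)$ are joined by an edge of weight $t$.

\item[(ii)] \emph{Path edges.} Let $(c,b)$ be near with label $(a,o,\theta)$, and put
\[
J_o=\{p\in[t]: p\equiv o \bmod r\}\cup\{t\}.
\]
For each $i\in[t]$ there is a path $P(c,b,i)$ through new vertices $z_p$, $p\in J_o$, in increasing order of $p$, which ends with an edge from $z_t$ to the terminal $(c,i)$. For $j\in[t]$, the \emph{$j$-th port} of the path is the vertex $z_p$ with the least $p\in J_o$ such that $p\geq j$.

\item[(iii)] \emph{Cross edges.} The $j$-th port of $P(c,b,i)$ is joined to the $i$-th port of $P(b,c,j)$ by one edge of weight $1$.

\item[(iv)] \emph{Tail edges.} The first vertex $z$ of $P(c,b,i)$ is joined to the terminal $(a,i)$. The weight is $\theta$ in position $(z,(a,i))$ and $\bar\theta$ in the transposed position.

\item[(v)] \emph{Correcting edges.} Each tail edge as in (iv) contributes $-\theta$ to position $((c,i),(a,i))$ and $-\bar\theta$ to the transposed position. Note that $a\neq c$. Two terminals are joined if the sum of these contributions is non-zero, and this sum is the weight.
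\end{itemize}

Let $W$ be the set of vertices which are not terminals. A vertex of $W$ is the $j$-th port for at most $r$ values of $j$, so its degree is at most $r+2=\Delta$.

\begin{Proposition}\label{construction}
One has $\nuF(\Gamma)\geq t^2-t$.
\end{Proposition}

\begin{proof}
Let $w$ be the vector consisting of the diagonal entries at the terminals (in $\RR$) and the weights of the class edges and cross edges (in $\FF$). Let $w_0$ be the value of $w$ with diagonal entries $t$ and the weights listed above. Let $Q_w\in L^{\FF}_\Gamma$ be the form with entries $w$, with the fixed weights from (iv) and (v), and with all other entries zero. For each path edge $e$ we take a real parameter $\epsilon_e$. When all $\epsilon_e$ are positive, we set
\[
A(w,\epsilon)(x)=Q_w(x)+\sum_e\epsilon_e^{-1}|\delta_e|^2 .
\]
Here $\delta_e=x_z-x_{z'}$ if $e$ joins $z\in W$ to its successor $z'$ on the path. For $w$ close to $w_0$ the matrix $A(w,\epsilon)$ has pattern $\Gamma$.

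Write $y=x|_T$. Then $(y,\delta)$ is a system of linear coordinates, in which
\[
Q_w=y^*S_wy+2\re(\delta^*C_wy)+\delta^*N_w\delta
\]
for suitable matrices $S_w$, $C_w$ and $N_w$. Let $E$ be the diagonal matrix with entries $\epsilon_e$. For small positive $\epsilon$ the matrix $N_w+E^{-1}$, and hence $A(w,\epsilon)_{WW}$, is positive definite. Minimizing over $\delta$ shows that $\sigma(A(w,\epsilon))$ equals
\begin{equation}\label{response}
S(w,\epsilon):=S_w-C_w^*(I+EN_w)^{-1}EC_w .
\end{equation}
The right-hand side is Hermitian and smooth on a full neighbourhood of $(w_0,0)$, with no sign condition on $\epsilon$.

Setting $\delta=0$ contracts each path to its terminal. The tail edges are then cancelled by the correcting edges. There is exactly one cross edge for each pair of terminals in near classes. Hence, with $Y_c=\sum_{i}y_{(c,i)}$,
\[
y^*S(w_0,0)y=t\sum_{c}|Y_c|^2+\sum_{(c,b)\text{ near}}\overline{Y_c}\,Y_b .
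\]
Since $2s<t$, this is a positive definite form in the $Y_c$. So $S(w_0,0)$ is positive semidefinite, and its kernel
\[
K=\{y: Y_c=0\text{ for all }c\in\ZZ_t\}
\]
has dimension $t^2-t$. Let $dS$ be the derivative of \eqref{response} at $(w_0,0)$.

\smallskip
\noindent{\sf Claim 1:} The map $dS$ is onto $\MH(\FF^T)$.
\smallskip

The derivatives with respect to $w$ span the space $L_0$ of all forms supported on pairs of terminals in equal or near classes. Let $e$ be the edge of $P(c,b,i)$ joining $z_p$ to its successor, and let $(a,o,\theta)$ be the label of $(c,b)$. Changing $\delta_e$ shifts exactly the values at the vertices $z_{p'}$ with $p'\leq p$. These carry the tail edge and the ports $1,\ldots,p$. Therefore
\[
(C_{w_0}y)_e=\theta\,y_{(a,i)}+\sum_{j\leq p}y_{(b,j)} ,
\]
and \eqref{response} gives
\begin{equation}\label{direction}
\frac{\partial S}{\partial\epsilon_e}(w_0,0)=-\big|(C_{w_0}y)_e\big|^2
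\equiv-2\re\Big(\overline{\theta\,y_{(a,i)}}\ \sum_{j\leq p}y_{(b,j)}\Big)\pmod{L_0}.
\end{equation}
Fix a far pair $(a,b)$, an index $i$ and $\theta\in\Theta$. As $o$ runs through $[r]$, every $p\in[t]$ occurs in \eqref{direction}. Taking differences of consecutive values of $p$, we see that the image of $dS$ contains $\re(\overline{\theta y_{(a,i)}}\,y_{(b,j)})$ for all $j$. Since $\Theta$ is a real basis of $\FF$, these forms and $L_0$ span $\MH(\FF^T)$.

\smallskip
\noindent{\sf Claim 2:} There is $\dot w$ such that $dS(\dot w,\mathbf 1)$ vanishes on $K$, where $\mathbf 1=(1,\ldots,1)$.
\smallskip

Sum \eqref{direction} over all path edges. Since $J_o$ does not depend on $i$, the sum is congruent modulo $L_0$ to
\[
-2\sum_{(c,b)\text{ near}}\re\Big(\overline{\theta\,Y_a}\ \sum_{p\in J_o}\sum_{j\leq p}y_{(b,j)}\Big),
\]
where $(a,o,\theta)$ is the label of $(c,b)$. This form vanishes on $K$. We choose $\dot w$ so as to cancel the difference, which lies in $L_0$.

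\smallskip
By Claim 1, the pairs $(w,\epsilon)$ near $(w_0,0)$ for which $S(w,\epsilon)$ has nullity $t^2-t$ form a smooth manifold. By Claim 2, the vector $(\dot w,\mathbf 1)$ is tangent to it. So the manifold contains points $(w,\epsilon)$, arbitrarily close to $(w_0,0)$, with all $\epsilon_e>0$.

At such a point $S(w,\epsilon)$ is positive semidefinite, and the derivative of $S$ is still surjective. Near this point $S=\sigma\circ A$, and $A$ takes values in $L^{\FF}_\Gamma$. By Lemma~\ref{schur}, the matrix $A(w,\epsilon)$ is positive semidefinite, has nullity $t^2-t$ and has the SAP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\gamma=r+2/f$, so that $\gamma=\Delta$ for $\FF=\RR$ and $\gamma=\Delta-1$ for $\FF=\CC$. Proposition~\ref{count}, applied to each component with at least two vertices, gives $\nuF(n,\Delta)\leq\sqrt{\gamma n+1}$.

For the lower bound we count the vertices of $\Gamma$. There are $2st^2$ paths, each with at most $t/r+2$ vertices in $W$. Since $2s<t\cdot rf/(rf+2)$, we get
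\[
|W|\leq t^4/\gamma+2t^3 .
\]
A terminal meets $t-1$ class edges, $2s$ path edges, $2s$ tail edges and at most $t-1$ correcting edges. So its degree is less than $4t$. Replace each terminal by a path with one vertex for each incident edge. The resulting graph has maximum degree at most $\Delta$, has at most $t^4/\gamma+6t^3$ vertices, and has $\Gamma$ as a minor.

Given a large $n$, choose $u$ maximal with $t^4/\gamma+6t^3\leq n$, and add isolated vertices to reach $n$ vertices. The possible values of $t$ form an arithmetic progression, so $t=(\gamma n)^{1/4}+O(1)$. By Proposition~\ref{construction} and minor-monotonicity,
\[
\nuF(n,\Delta)\geq t^2-t=\sqrt{\gamma n}+O(n^{1/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ratio}]
A graph $G$ attaining $\nuR(n,3)$ has $\nuR(G)=\sqrt{3n}+O(n^{1/4})$ and $\nuC(G)\leq\sqrt{2n+1}$. This gives the lower bound. The upper bound follows from Theorem~\ref{half}.
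\end{proof}

\section{The invariants of graphs obtained by $\Delta Y$-transformations}\label{deltawye}

In this section we prove Theorem~\ref{incomparable}(a) and Theorem~\ref{mu}. Let $\MT$ be a family of edge-disjoint triangles of a graph $G$. We write $G_{\MT}$ for the graph obtained by deleting the edges of each triangle in $\MT$ and joining its three vertices to a new vertex. This keeps the number of edges and adds $|\MT|$ vertices. So it leaves the real bound in Proposition~\ref{count} unchanged and lowers the complex one.

Given a real symmetric matrix $S$, we call a triple $\{i,j,l\}$ \emph{negative} or \emph{positive} according to the sign of $S_{ij}S_{jl}S_{il}$. The next lemma is the semidefinite form of the classical star--triangle transformation.

\begin{Lemma}\label{wye}
Let $G$ and $\MT$ be as above.
\begin{itemize}
\item[(a)] If there is a real positive semidefinite matrix with pattern $G_{\MT}$ and nullity $k$, then there is one with pattern $G$ and nullity $k$ for which all triangles of $\MT$ are negative.
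\item[(b)] If a real positive semidefinite matrix $S$ with pattern $G$ has nullity $k$ and the SAP, and all triangles of $\MT$ are negative for $S$, then $\nuR(G_{\MT})\geq k$.
\end{itemize}
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{schur} with $T=V(G)$ and $W$ the set of new vertices.

(a) If $A$ is the given matrix, then $A_{WW}$ is diagonal with positive entries. Put $S=\sigma(A)$. If $\{i,j\}$ is an edge of the triangle with new vertex $v$, then $S_{ij}=-A_{vi}A_{vj}/A_{vv}$. All other off-diagonal entries of $S$ agree with those of $A$. So $S$ has the required properties.

(b) For each triangle $\{i,j,l\}\in\MT$ we have $-S_{ij}S_{il}/S_{jl}>0$. Hence there is a real vector $a$, supported on the triangle, with
\[
a_ia_j=-S_{ij},\qquad a_ia_l=-S_{il},\qquad a_ja_l=-S_{jl}.
\]
Let $A_{WW}$ be the identity, let these vectors $a$ be the columns of $A_{TW}$, and put $A_{TT}=S+\sum aa^T$. Then $A$ has pattern $G_{\MT}$ and $\sigma(A)=S$. The map $a\mapsto(a_ia_j,a_ia_l,a_ja_l)$ has Jacobian determinant $\pm2a_ia_ja_l\neq0$. Therefore $d\sigma_A(L^{\RR}_{G_{\MT}})$ contains $L_G^{\RR}$, and $A$ has the SAP.
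\end{proof}

\begin{proof}[Proof of Theorem~\ref{incomparable}(a)]
Take nine unit vectors in $\RR^2$ with the following angles:
\[
\begin{array}{cccccc}
a_1,a_2&b_1,b_2&c_1,c_2&a_0&b_0&c_0\\ \hline
0^\circ&60^\circ&120^\circ&90^\circ&150^\circ&30^\circ
\end{array}
\]
Their Gram matrix $S$ has nullity $7$. Its pattern $G$ is $K_9$ minus the six edges $\{a_0,a_i\}$, $\{b_0,b_i\}$, $\{c_0,c_i\}$ with $i=1,2$. So $G$ has $30$ edges.

Suppose that $X$ is symmetric, is supported on these six pairs and satisfies $SX=0$. For $i=1,2$, each of the columns $a_i$, $b_i$, $c_i$ of $X$ has at most one non-zero entry. No column of $S$ is zero, so these columns of $X$ vanish, and hence $X=0$. Thus $S$ has the SAP.

Let $\MT$ consist of the four triangles $\{a_i,b_j,c_l\}$ with $i,j,l\in\{1,2\}$ and $i+j+l$ even. They are edge-disjoint, and on each of them the product of the entries of $S$ is $-1/8$. By Lemma~\ref{wye}(b), $\nuR(G_{\MT})\geq7$. The graph $G_{\MT}$ is connected and has $13$ vertices and $30$ edges. So Proposition~\ref{count} gives $\nuR(G_{\MT})\leq7$ and $\nuC(G_{\MT})^2\leq48$.
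\end{proof}

For Theorem~\ref{mu} we need two known results. The first is due to Bacher and Colin de Verdi\`ere \cite{BC}; see also \cite[Sec.~2.4]{HLS}. It says that if $\mu(G)\geq4$, then a $\Delta Y$-transformation of $G$ does not change $\mu$. Since $\mu(K_k)=k-1$, it follows that
\begin{equation}\label{bacher}
\mu((K_k)_{\MT})=k-1\qquad\text{for all $k\geq5$ and all $\MT$.}
\end{equation}
The second is Warren's bound \cite{Wa}. If $M\geq v$, then $M$ real polynomials of degree at most $d$ in $v$ variables have at most $(4edM/v)^v$ sign patterns without zeros.

\begin{Proposition}\label{frustrated}
Let $k$ be sufficiently large, and put
\[
t=\Big\lfloor\Big(\frac{k}{200\ln k}\Big)^{1/3}\Big\rfloor,\qquad N=\Big\lfloor\frac{k^2}{50t}\Big\rfloor .
\]
There is a family $\MT$ of $N$ edge-disjoint triangles in $K_k$ such that, for every real positive semidefinite matrix with pattern $K_k$ and rank at most $t$, some triangle of $\MT$ is positive.
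\end{Proposition}

\begin{proof}
Such a matrix is the Gram matrix of vectors $u_1,\ldots,u_k\in\RR^t$, no two of which are orthogonal. By Warren's bound, the off-diagonal entries of these matrices have at most $(11k)^{kt}$ sign patterns.

\smallskip
\noindent{\sf Claim:} Each of these patterns has at least $k^3/(7t)$ positive triples.
\smallskip

Replacing a vector by its negative does not change the sign of any triple. So for fixed $l$ we may assume that $\langle u_l,u_i\rangle<0$ for all $i\neq l$. Then $\{i,j,l\}$ is positive if and only if $\langle u_i,u_j\rangle>0$. At most $t+1$ vectors in $\RR^t$ can have pairwise negative inner products. Hence the graph of positive pairs on $[k]\setminus\{l\}$ has independence number at most $t$. By Tur\'an's theorem it has at least $(k-1)(k-1-t)/(2t)$ edges. Summing over $l$ counts each positive triple three times, and the claim follows for large $k$.

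\smallskip
Now choose $N$ triangles one after another, each uniformly among those that are edge-disjoint from the previous ones. At any step at most $3Nk\leq3k^3/(50t)$ triples are excluded. Fix a sign pattern. Whatever the previous choices were, the next triangle is positive with probability at least
\[
\frac{k^3/(7t)-3k^3/(50t)}{k^3/6}\geq\frac1{3t}.
\]
So all $N$ triangles are negative with probability at most $e^{-N/(3t)}\leq e^{-k^2/(160t^2)}$. By the choice of $t$,
\[
kt\ln(11k)\leq(1+o(1))\frac{k^2}{200t^2}.
\]
The union bound over all sign patterns completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mu}]
Let $G=(K_k)_{\MT}$, with $\MT$, $t$ and $N$ as in Proposition~\ref{frustrated}. By \eqref{bacher} we have $\mu(G)=k-1$. By Lemma~\ref{wye}(a), $\nuR(G)\leq k-1-t$. The graph $G$ is connected and has $k+N$ vertices and $\binom k2$ edges. So Proposition~\ref{count} gives $\nuC(G)^2\leq(k-1)^2-N$. Hence
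\[
\nuC(G)\leq k-1-\frac{N}{2k}\leq k-1-t
\]
for large $k$.
\end{proof}

\section{The complement of the M\"obius--Kantor graph}\label{maclane}

It remains to find a graph on which the complex invariant is the larger one. We use MacLane's configuration \cite{ML}, which can be realized over $\CC$ but not over $\RR$. Obstructions of this kind separate the real and complex semidefinite minimum ranks, as in \cite{BBF}. What has to be added here is the SAP.

The configuration has point set $\ZZ_8$ and lines $\ell_j=\{j,j+1,j+3\}$ for $j\in\ZZ_8$. Its incidence graph $H$ is the M\"obius--Kantor graph, a connected cubic graph on $16$ vertices. Let $G$ be the complement of $H$. For $\tau\in\CC$ we define column vectors $p_i$ and row vectors $\lambda_j$ by
\[
\begin{array}{llll}
p_0=(1,0,0)^T,&p_1=(0,1,0)^T,&p_2=(0,0,1)^T,&p_3=(1,1,0)^T,\\
p_4=(0,1,\tau)^T,&p_5=(1,1,1)^T,&p_6=(\tau-1,\tau,\tau)^T,&p_7=(1,0,1-\tau)^T,\\[4pt]
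\lambda_0=(0,0,1),&\lambda_1=(1,0,0),&\lambda_2=(1,-1,0),&\lambda_3=(\tau,-\tau,1),\\
\lambda_4=(\tau-1,-\tau,1),&\lambda_5=(0,1,-1),&\lambda_6=(\tau-1,0,1),&\lambda_7=(0,1,0).
\end{array}
\]
Direct multiplication shows the following.
\begin{itemize}
\item[(1)] If $i\in\ell_j$ and $(i,j)\neq(6,6)$, then $\lambda_jp_i=0$ for all $\tau$.
\item[(2)] $\lambda_6p_6=\tau^2-\tau+1$.
\item[(3)] If $i\notin\ell_j$, then $\lambda_jp_i$ is one of $\pm1$, $\pm\tau$, $\pm(\tau-1)$.
\end{itemize}

\begin{Proposition}\label{mkreal}
One has $\nuR(G)\leq12$.
\end{Proposition}

\begin{proof}
Suppose that some real positive semidefinite matrix with pattern $G$ has rank at most $3$. Writing it as a Gram matrix, we obtain eight points and eight lines in the real projective plane with exactly the incidences of the configuration. In particular, the points are distinct and so are the lines.

Among the points $0,1,2,5$, each triple contains two points of $\ell_0$ or of $\ell_2$ and one point off that line. So no three of them are collinear, and we may assume that they are $p_0,p_1,p_2,p_5$. The point $3=\ell_0\cap\ell_2$ is then $p_3$. The point $4$ lies on $\ell_1$ and differs from $p_2$, so it is $p_4$ for some real $\tau$. It follows that $6=\ell_3\cap\ell_5$ is $p_6$ and that $7=\ell_4\cap\ell_7$ is $p_7$. The line $\ell_6$ passes through $p_1$ and $p_7$, so it is given by $\lambda_6$. Now (2) yields $\tau^2-\tau+1=0$, which has no real solution.
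\end{proof}

\begin{Proposition}\label{mkcomplex}
One has $\nuC(G)\geq13$.
\end{Proposition}

\begin{proof}
Let $\tau$ be a root of $\tau^2-\tau+1$. For $g\in\mathrm{GL}_3(\CC)$ let $U$ be the $(3\times16)$-matrix with columns $gp_i$ and $(\lambda_jg^{-1})^*$, and put $A=U^*U$. Then $A$ is positive semidefinite of nullity $13$.

By (1)--(3), the entry of $A$ for a point and a line vanishes exactly when they are incident. With $M=g^*g$, the remaining entries are $p_i^*Mp_j$ and $\lambda_iM^{-1}\lambda_j^*$. Each of them is non-zero on a dense open set of positive definite matrices $M$. So we can choose $g$ such that $A$ has pattern $G$.

Let $X$ be Hermitian, supported on the edges of $H$, with $AX=0$. Then $UX=0$. Let $\omega_{ij}$ be the entry of $X$ in the row of the point $i$ and the column of the line $\ell_j$. We obtain
\begin{equation}\label{stress}
\sum_{i\in\ell_j}\omega_{ij}p_i=0\quad\text{for all }j,
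\qquad
\sum_{j:\,i\in\ell_j}\omega_{ij}\lambda_j=0\quad\text{for all }i .
\end{equation}
By the product rule and \eqref{stress}, the sum $\sum\omega_{ij}\frac{d}{d\tau}(\lambda_jp_i)$ vanishes at our value of $\tau$. By (1) and (2) this sum equals $\omega_{66}(2\tau-1)$. Hence $\omega_{66}=0$.

So the support of $\omega$ is a proper subset of the edges of the connected cubic graph $H$. If it is non-empty, then some vertex meets exactly one or two of its edges. By (1)--(3), any two of the $p_i$ are linearly independent, and so are any two of the $\lambda_j$. This contradicts \eqref{stress} at that vertex. Therefore $X=0$, and $A$ has the SAP.
\end{proof}

Propositions~\ref{mkreal} and~\ref{mkcomplex} prove Theorem~\ref{incomparable}(b).

\end{document}
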